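\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assu-nota}[thm]{Assumption--Notation}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega^1_S}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\numberwithin{equation}{section}

\title{The geometric genus of surfaces with $q=5$}
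\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a complex surface with $q(S)=5$ and without irrational pencils of genus $>1$. We prove that $p_g(S)\ge 10$, except possibly when the Albanese variety of $S$ is of one of two explicit types, both containing the square of an elliptic curve up to isogeny. In particular the inequality holds whenever $S$ has only finitely many elliptic pencils. The bound is sharp: it is attained by symmetric squares of curves of genus five and by Fano surfaces of cubic threefolds.
\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a smooth complex projective surface of irregularity $q\ge 3$, and consider the map
$$\rho\colon \textstyle\bigwedge^2H^0(\Om)\to H^0(K_S).$$
The theorem of Castelnuovo and de Franchis says that $\ker\rho$ contains a nonzero decomposable tensor exactly when $S$ has an irrational pencil of genus $>1$. Surfaces without such a pencil therefore satisfy $p_g\ge 2q-3$, and one would like to know the true minimum of $p_g$ among them. We recall the following results:
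\begin{itemize}
\item for $q=3$ and $q=4$ the value $2q-3$ is attained, respectively, by symmetric squares of curves of genus $3$ and by Schoen surfaces (\cite{schoen}, \cite{cmr});
\item for $q=5$, Mendes Lopes, Pardini and Pirola proved in \cite{mpp} that $p_g\ge 8$;
\item for $q\ge 6$, Du and Ling have recently shown in \cite{dl} that $p_g\ge 2q-2$.
\end{itemize}

For $q=5$ the minimum is at most $10$. Indeed, the symmetric square of a very general curve of genus $5$ and the Fano surface of a very general cubic threefold (\cite{cg}) have $q=5$, $p_g=10$ and no irrational pencil of any genus. Our purpose is to show that $10$ is the correct bound outside a thin set of Albanese varieties.

We call an abelian fivefold \emph{exceptional} if it is isogenous to one of the following, where $E$ is an elliptic curve:
\begin{itemize}
\item[(a)] $E^3\times B$, with $B$ an abelian surface of Picard number $\ge 3$;
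\item[(b)] $E^2\times B$, where $E$ has complex multiplication by a field $L$ and $B$ is an abelian threefold with $L\subset \End(B)\otimes\Q$.
\end{itemize}
These varieties form countably many families of dimension $\le 2$, while polarized abelian fivefolds have $15$ moduli.

\begin{thm}\label{main}
Let $S$ be a smooth complex projective surface with $q(S)=5$ and without irrational pencils of genus $>1$. If the Albanese variety of $S$ is not exceptional, then
$$p_g(S)\ge 10.$$
In particular, this holds if $S$ has only finitely many elliptic pencils.
\end{thm}

Along the way we describe the kernel of $\rho$, whatever the value of $p_g$:

\begin{thm}\label{kernel}
Let $S$ be a smooth complex projective surface with $q(S)=5$ and without irrational pencils of genus $>1$. Assume that $\rho$ is not injective. Then:
\begin{enumerate}
\item[(i)] $S$ has an elliptic pencil;
\item[(ii)] if the Albanese variety of $S$ is not exceptional, then $\ker\rho$ is spanned by the pull-back of a symplectic form on a $4$-dimensional quotient of it.
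\end{enumerate}
\end{thm}

Theorem \ref{kernel} comes from the action of the Hodge group on the kernel of the cup product (\S\ref{sec:cup}). That the Hodge group can obstruct Lagrangian subvarieties was noticed, for Hodge general abelian varieties, in \cite[\S 5.1]{ac}. After this step Theorem \ref{main} is reduced to the case where $p_g=9$ and $S$ maps onto a Lagrangian surface in an abelian fourfold.

There, as in \cite{mpp}, we play a lower bound for $h^{1,1}$ against a lower bound for the topological index, but neither of the bounds used in \cite{mpp} suffices. The estimate for $h^{1,1}$ of Causin and Pirola \cite{cp} is replaced by Lemma \ref{kappa}. For the index we start from the idea of Barja, Naranjo and Pirola \cite{bnp}, who prove $K^2\ge 8\chi$ under restrictions on the fixed part of the Lagrangian subsystem of $|K_S|$. Some restriction is needed in general (\cite{bps}). In \S\ref{sec:fixed} we allow an arbitrary fixed part, at the price of an error term, which is bounded in \S\ref{sec:gauss} by means of the Gauss map. One borderline case survives, and it is excluded using first order deformations of the Lagrangian map, in the spirit of \cite{voisin}.

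We have not been able to remove the hypothesis on the Albanese variety, and we know of no example showing that it is needed. In the exceptional cases our bound for $h^{1,1}$ is not available, and we add nothing to the inequality $p_g\ge 8$ of \cite{mpp}.

\bigskip
\noindent{\bf Notation and conventions:} an \emph{irrational pencil of genus $b$} is a morphism with connected fibres onto a smooth curve of genus $b\ge1$; it is \emph{elliptic} if $b=1$.

From now on $S$ has $q(S)=5$ and no irrational pencil of genus $>1$. It is then of general type. Our statements are birational, so we take $S$ minimal. We write $A$ for its Albanese variety, $V:=H^0(\Om)$ and $\bar V=H^1(\OO_S)$. If $v,v'\in V$ are independent, then $\int_S v\wedge v'\wedge\bar v\wedge\bar v'>0$. It follows that $v\wedge\bar v'\ne0$ in $H^{1,1}(S)$ for all nonzero $v,v'\in V$.

The second Chern character $\ch_2=(c_1^2-2c_2)/2$ is regarded as a number. For a torsion sheaf $\cR$ on a surface with canonical class $K$, Riemann--Roch reads
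\begin{equation}\label{RR}
2\ch_2(\cR)=2\chi(\cR)+K\cdot c_1(\cR).
\end{equation}

\section{The kernel of the cup product}\label{sec:cup}

Let $h$ be the endomorphism of $H^1(S,\C)=H^1(A,\C)$ equal to $1$ on $V$ and to $-1$ on $\bar V$. The \emph{Hodge group} $G$ of $A$ is the smallest algebraic subgroup of $\mathrm{GL}(H^1(A,\Q))$ defined over $\Q$ whose complexified Lie algebra $\fg$ contains $h$. It is connected and reductive. In any tensor construction on $H^1(A,\Q)$, the $G$-stable rational subspaces are the Hodge substructures and the invariants are the Hodge classes (see for instance \cite[\S 1]{mz}).

Fix a Cartan subalgebra $\ft\subset\fg$ containing $h$. It preserves $V$ and $\bar V$. Since it preserves a polarization, its weights on $\bar V$ are the opposites of its weights on $V$. An element of $\fg$ is called an \emph{involution} if its square is the identity of $H^1(A,\C)$. The next lemma is well known (cf. \cite{serre}).

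\begin{lem}\label{weights}
\begin{enumerate}
\item[(i)] $\ft$ is spanned by involutions.
\item[(ii)] If a set $\Phi$ of weights of $H^1(A,\C)$ is stable under the Weyl group, then the sum $H_\Phi$ of the corresponding weight spaces is a $\fg$-submodule. If $\Phi$ is characterized in terms of multiplicities and linear dependence of the weights, then $H_\Phi$ is the $H^1$ of an isogeny factor of $A$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The conjugates of $h$ under $G(\C)$ and $\Aut(\C)$ are involutions, and by the minimality of $G$ they span $\fg$. The span of those lying in $\ft$ is stable under the Weyl group, hence it is a Cartan subalgebra of an ideal of $\fg$. Every conjugate of $h$ can be moved into $\ft$ by $G(\C)$, so this ideal is $\fg$.

(ii) By (i), no three distinct weights are in arithmetic progression. So under the $\mathfrak{sl}_2$ of any root, $H^1(A,\C)$ is a sum of trivial and standard representations. This gives the first claim. In the second situation $H_\Phi$ does not depend on the choice of the Cartan subalgebra. Hence it is stable under $\Aut(\C)$, that is, defined over $\Q$.
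\end{proof}

\begin{prop}\label{split}
Assume that $\rho$ is not injective and $A$ is not exceptional. Then $A$ is isogenous to $B\times E$, with $E$ an elliptic curve, in such a way that the corresponding decomposition $V=U\oplus\C w$ has the following properties:
\begin{enumerate}
\item[(i)] $\ker\rho$ is spanned by an element $\sigma\in\bigwedge^2U$ of rank $4$;
\item[(ii)] $\fg$ contains the endomorphism $\nu$ which vanishes on $U\oplus\bar U$ and satisfies $\nu(w)=w$, $\nu(\bar w)=-\bar w$.
\end{enumerate}
\end{prop}
\begin{proof}
The kernel of $\bigwedge^2H^1(S,\Q)\to H^2(S,\Q)$ is a Hodge substructure, so its $(2,0)$ part $\ker\rho$ is $\ft$-stable. Let $\sigma\in\ker\rho$ be a weight vector. As it is not decomposable, it has rank $4$. So $\sigma\in\bigwedge^2U$ for a unique $U\subset V$ of dimension $4$, and $U$ is $\ft$-stable. Choose a basis of weight vectors of $U$, with weights $\lambda_1,\dots,\lambda_4$, and a weight vector $w\in V\setminus U$, with weight $\lambda_5$. Since $\sigma\wedge\sigma\neq0$, we can number the basis so that
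\begin{equation}\label{relation}
\lambda_1+\lambda_2=\lambda_3+\lambda_4 .
\end{equation}

Suppose first that $\lambda_5$ is not in the span of $\lambda_1,\dots,\lambda_4$. Then $\nu\in\ft$. By \eqref{relation}, $\pm\lambda_5$ are the only weights $\lambda$ of multiplicity one that are not in the span of the weights different from $\pm\lambda$. Lemma \ref{weights}, applied to $\{\pm\lambda_5\}$ and to its complement, gives the isogeny. The space $\ker\rho$ is $\nu$-stable and the elements of $U\wedge w$ are decomposable, so $\ker\rho\subset\bigwedge^2U$. The decomposable tensors form a quadric in $\bigwedge^2U$, hence $\ker\rho=\C\sigma$.

Suppose now that $\lambda_5$ is in the span of $\lambda_1,\dots,\lambda_4$. We show that $A$ is exceptional. The map $(\lambda_1,\dots,\lambda_4)\colon\ft\to\C^4$ is injective, and by \eqref{relation} it sends an involution, up to sign, to one of
$$(1,1,1,1),\qquad (1,-1,1,-1),\qquad (1,-1,-1,1).$$
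Complete $h$ to a basis of $\ft$ made of involutions. On the elements of this basis other than $h$, the weights $\lambda_1,\dots,\lambda_4$ take every possible pattern of signs, each equally often. So $\lambda_5$ is equal to one of them, say $\lambda_5=\lambda_1$. The multiplicities of the weights of $V$ are
$$(5),\qquad (3,2),\qquad (2,1,1,1)$$
for $\dim\ft=1,2,3$ respectively. By Lemma \ref{weights}, the weights of a given multiplicity correspond to a factor of $A$.

Consider a factor with only two weights $\pm\lambda$. Its Hodge group is a one-dimensional torus or a form of $\mathrm{SL}_2$, and spans over $\Q$ an imaginary quadratic field or a quaternion algebra. In the former case the factor is isogenous to a power of an elliptic curve with complex multiplication. In the latter it is isogenous to a power of an elliptic curve or of an abelian surface with quaternionic multiplication. It follows that $A$ is of type (a) when $\dim\ft\le2$.

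If $\dim\ft=3$, then $A$ is isogenous to $A'\times B$, where the surface $A'$ has weights $\pm\lambda_1$ and the threefold $B$ has weights $\pm\lambda_2,\pm\lambda_3,\pm\lambda_4$. Since $\lambda_2,\lambda_3,\lambda_4$ form a basis of $\ft^\vee$, the algebra $\fg$ acts faithfully on $H^1(B,\C)$. So every root is a difference of two weights of $B$, and $2\lambda_1=2(\lambda_3+\lambda_4-\lambda_2)$ is not a root. Hence the Hodge group of $A'$ is a torus. Thus $A'$ is isogenous to $E^2$, where $E$ has complex multiplication by a field $L$, and $\lambda_1$ comes from a character of $G$ defined over $L$.

The only three weights of $B$ with sum $\lambda_1$ are $-\lambda_2,\lambda_3,\lambda_4$. By Lemma \ref{weights} their weight spaces span a submodule $H'\subset H^1(B,\C)$. It is the only submodule of dimension $3$ with determinant $\lambda_1$, so it is defined over $L$. The decomposition $H^1(B,\C)=H'\oplus\overline{H'}$ then defines an action of $L$ on the Hodge structure $H^1(B,\Q)$, and $A$ is of type (b).
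\end{proof}

\begin{assu-nota}\label{setup}
Until the end of \S\ref{sec:gauss} we are in the situation of Proposition \ref{split}. We denote by $N$ the kernel of the cup product $V\otimes\bar V\to H^{1,1}(S)$ and by $t$ the dimension of its cokernel. We set
$$N_U:=N\cap(U\otimes\bar U),\qquad \kappa:=\dim N,\qquad \kappa_U:=\dim N_U .$$
\end{assu-nota}

Integration over $S$, or over a divisor $\Delta$ of $S$, is a Hodge class. So it vanishes on the eigenvectors of $\nu$ with nonzero eigenvalue. In particular
\begin{equation}\label{orth}
\int_S\phi\wedge\bar u\wedge\bar w=0,\qquad \Delta\cdot(u\wedge\bar w)=0\qquad\text{for all }\phi\in\textstyle\bigwedge^2U,\ u\in U.
\end{equation}
The space $N$ is $\nu$-stable and contains no nonzero decomposable tensor, hence
\begin{equation}\label{N}
N\subset (U\otimes\bar U)\oplus\C\, w\otimes\bar w .
\end{equation}

A linear map $\xi\colon U\to\bar U$ induces a map $\bigwedge^2U\to U\otimes\bar U$ by the rule $\xi(u\wedge u')=u\otimes\xi(u')-u'\otimes\xi(u)$. Since $\sigma$ has rank $4$, for every $X\in U\otimes\bar U$ there is a unique $\xi_X$ with $\xi_X(\sigma)=X$.

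\begin{lem}\label{kappa}
\begin{enumerate}
\item[(i)] One has $\kappa_U\le4$ and $\kappa\le5$. If $\kappa=5$, then $\kappa_U=4$ and the class of $w\wedge\bar w$ lies in the image of $U\otimes\bar U$.
\item[(ii)] Assume $\kappa_U=4$, and let $Y\in U\otimes\bar U$ satisfy $Y^2=0$ and $Y\cdot\xi_X(\phi)=0$ on $S$ for all $X\in N_U$ and $\phi\in\bigwedge^2U$. Then $Y\in N_U$.
\end{enumerate}
\end{lem}
\begin{proof}
On $\bigwedge^2U$ we have the nondegenerate quadratic form $\phi\mapsto(\phi\wedge\phi)/(\sigma\wedge\sigma)$. We also have the Hermitian form $R(\phi,\phi')=\int_S\phi\wedge\bar\phi'$, which is positive semidefinite with kernel $\C\sigma$. Apply the Takagi factorization of complex symmetric matrices on $\sigma^\perp$. We get a basis $\phi_1,\dots,\phi_5,\phi_6=\sigma$ which is orthonormal for the quadratic form and orthogonal for $R$. Put $r_i:=R(\phi_i,\phi_i)$ and $r:=\sum r_i$. Then $r_1,\dots,r_5>0$ and $r_6=0$.

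The rotations of the real span of the $\phi_i$ lift to a compact form $\mathrm{SU}(4)=\mathrm{Spin}(6)$ of $\mathrm{SL}(U)$. As a representation of this group, $U\otimes\bar U=\C\theta\oplus\bigwedge^2\C^6$. The second summand has a basis $X_{ij}$ indexed by the pairs $\{\phi_i,\phi_j\}$. Explicitly, for each pair there is a unitary basis $u_1,\dots,u_4$ of $U$ with $\langle\phi_i,\phi_j\rangle=\langle u_1\wedge u_2,u_3\wedge u_4\rangle$. Writing $F_a:=\sqrt{-1}\,u_a\otimes\bar u_a$, we may take
$$\theta=F_1+F_2+F_3+F_4,\qquad X_{ij}=F_1+F_2-F_3-F_4 .$$
Since $F_a\cdot F_b=R(u_a\wedge u_b,u_a\wedge u_b)$, we find
$$\theta^2=2r,\qquad X_{ij}^2=4(r_i+r_j)-2r .$$

The group of sign changes $\phi_i\mapsto\eps_i\phi_i$ with $\eps_1\cdots\eps_6=1$ preserves $R$. Hence it preserves the intersection form on $U\otimes\bar U$. It acts on $\theta$ and on the $X_{ij}$ through the distinct characters $1$ and $\eps_i\eps_j$, so these sixteen real classes are mutually orthogonal. By the Hodge index theorem $r_i+r_j\le r/2$ for all pairs, and $N_U$ is spanned by the $X_{ij}$ for which equality holds.

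As $r_1,\dots,r_5$ are positive, a pair giving equality does not contain $6$, and two such pairs are never disjoint. So there are at most four of them. If there are four, we may assume that they are $\{1,j\}$ for $2\le j\le5$. Together with \eqref{N} this proves (i).

For (ii), take $2\le j\le5$ and $1\le k\le5$. The tensor $\xi_{X_{1j}}(\phi_k)$ is nonzero because $\phi_k$ has rank $4$, and it has character $\eps_1\eps_j\eps_6\eps_k$. So it is a nonzero multiple of $X_{j6}$ if $k=1$, of $X_{16}$ if $k=j$, and otherwise of $X_{lm}$, where $\{j,k,l,m\}=\{2,3,4,5\}$. Every $X_{ij}$ outside $N_U$ arises in this way. Hence $Y$ is a multiple of $\theta$ modulo $N_U$, and $Y^2=0$ gives $Y\in N_U$.
\end{proof}

\section{The fixed part of the Lagrangian system}\label{sec:fixed}

In this section and the next we assume in addition that $p_g(S)=9$. Then $\rho$ is surjective, $\chi(\OO_S)=5$ and $h^{1,1}=25-\kappa+t$. The index of $S$ is $2p_g+2-h^{1,1}=\kappa-5-t$, so
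\begin{equation}\label{index}
K_S^2=35+\kappa-t\le40,\qquad 2\ch_2(\Om)=3(\kappa-5-t).
\end{equation}

Let $\cE\subset\Om$ be the reflexive hull of the subsheaf generated by $U$. It is a rank $2$ bundle with determinant $K_S-Z$, where $Z$ is the fixed part of the $4$-dimensional subsystem of $|K_S|$ given by $\bigwedge^2U$. Let $\ell$ be the length of the cokernel of $U\otimes\OO_S\to\cE$.

Where $U$ generates $\cE$, the subbundle $\cE^\vee\subset U^\vee\otimes\OO_S$ is Lagrangian for $\sigma$. There, contraction with $\sigma$ identifies $\cE^\vee$ with the kernel of $U\otimes\OO_S\to\cE$. Both sheaves are reflexive, so on all of $S$ we have an exact sequence (cf. \cite{bnp})
\begin{equation}\label{selfdual}
0\to\cE^\vee\to U\otimes\OO_S\to\cE .
\end{equation}
It follows that $2\ch_2(\cE)=\ell$.

The sheaf $\cC:=\Om/\cE$ is an $\OO_Z$-module with $c_1(\cC)=Z$, and it has no nonzero subsheaf of finite length. Hence the subsheaf of $\cC$ generated by $w$ is $\OO_D$ for a divisor $0\le D\le Z$. Setting $\cF:=\cE+\OO_S\,w$ and $\cC':=\Om/\cF$, we get
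\begin{equation}\label{CC}
0\to\OO_D\xrightarrow{\ w\ }\cC\to\cC'\to0 .
\end{equation}
Finally, let $W:=\Hom(\cE,\omega_S)$. This is the space of rational $1$-forms $\alpha$ such that $\alpha\wedge u$ is holomorphic for all $u\in U$. It contains $V$, and we put $e:=\dim W/V$.

\begin{prop}\label{ineq}
Let $n:=3(5-\kappa)+t+\ell$. Then:
\begin{enumerate}
\item[(i)] $h^1(\cC')\le t$;
\item[(ii)] $D^2\ge n+K_S(Z-D)+2h^0(\cC')$;
\item[(iii)] if $D\neq0$, then $K_SZ\le 2e+8-n-2(\kappa-\kappa_U)$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Consider the exact sequence
$$H^1(\cF)\to H^1(\Om)\to H^1(\cC')\to H^2(\cF)\to H^2(\Om)\to0 .$$
The image of the first map contains the image of $V\otimes\bar V$. So by Serre duality it is enough to show that $\Hom(\cF,\omega_S)=V$. Let $\alpha$ be a rational $1$-form with $\alpha\wedge V\subset H^0(K_S)$, and let $C$ be an irreducible curve. Since $\rho$ is surjective, the least order of vanishing along $C$ of a section of $K_S$ is attained by some $v_1\wedge v_2$. Then
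$$\alpha=\frac{\alpha\wedge v_2}{v_1\wedge v_2}\,v_1-\frac{\alpha\wedge v_1}{v_1\wedge v_2}\,v_2$$
has no pole along $C$. So $\alpha\in V$.

(ii) By \eqref{RR} and \eqref{index},
\begin{equation}\label{basic}
3(\kappa-5-t)=\ell+K_SZ+2\chi(\cC).
\end{equation}
By \eqref{CC} and (i) we have $2\chi(\cC)\ge-K_SD-D^2+2h^0(\cC')-2t$. Substituting in \eqref{basic} gives the claim.

(iii) By \eqref{N}, the image of $H^1(\cE)\to H^1(\Om)$ contains a space of dimension $20-\kappa_U$, namely the image of $U\otimes\bar V$. Moreover $h^2(\cE)-h^2(\Om)=e$. Hence
$$h^1(\cC)\le 5-(\kappa-\kappa_U)+t+e.$$
Since $h^0(\cC)\ge1$, we conclude again by \eqref{basic}.
\end{proof}

We note for later use that \emph{if $t=0$ then $K_S$ is ample}. Indeed, a $(-2)$-curve is contracted by the Albanese map, so its class is orthogonal to the image of $V\otimes\bar V$.

\section{The Gauss map}\label{sec:gauss}

We now bound $e$. For a general $x\in S$, let $T_x\subset V^\vee$ be the image of the tangent plane at $x$ under the Albanese map, and let $L_x\subset U^\vee$ be its projection. The plane $L_x$ is Lagrangian for $\sigma$, and $T_x\subset U^\vee\oplus\C$ is the graph of a linear form $w_x$ on $L_x$. As $\rho$ is surjective, the canonical map $\varphi_K$ sends $x$ to the Pl\"ucker point of $T_x$.

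The Lagrangian planes of $U^\vee$ are parametrized by a smooth quadric $Q\subset\pp^4$. The map $\gamma\colon S\dashrightarrow Q$, $x\mapsto L_x$, is given by $\bigwedge^2U/\C\sigma\subset H^0(K_S)$. So it is a linear projection of $\varphi_K$, and its image $\Si$ spans $\pp^4$.

The image of $S$ in $B$ is a surface generating $B$. It is not invariant under translation by an elliptic curve, since otherwise $S$ would map onto a curve of genus $\ge3$. A subvariety of an abelian variety with finite stabilizer has generically finite Gauss map (\cite[\S 4]{gh}). So $\Si$ is a surface, cut out on $Q$ by a hypersurface of some degree $m\ge2$.

Choose open sets $S^0\subset S$ and $\Si^0\subset\Si$ such that $U$ generates $\Om$ on $S^0$ and $\gamma\colon S^0\to\Si^0$ is finite and \'etale. The Lagrangian planes containing a general $y\in U^\vee$ form a general line of $Q$, which meets $\Si^0$ in $m$ distinct points. Let
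$$\Gamma_y:=\{x\in S^0\ :\ y\in L_x\},$$
and let $c\ge2$ be the number of conditions that $\Gamma_y$ imposes on $|K_S|$ for general $y$.

\begin{lem}\label{ebound}
One has $e\le h^0(Z)+4-c$. If $c\ge3$, then $e\le2$.
\end{lem}
\begin{proof}
Let $y$ be general and let $u\in U$ be the contraction of $\sigma$ with $y$. The form $u$ vanishes at the points of $\Gamma_y$, and the elements of $W$ are regular on $S^0$. So $\dim(u\wedge W)\le9-c$. As a section of $\cE$, $u$ has finitely many zeros. Hence for a rational function $\varphi$ we have $\varphi u\in W$ if and only if $\varphi\in H^0(\OO_S(Z))$. Therefore $\dim(u\wedge W)=5+e-h^0(Z)$, which is the first claim.

By the Castelnuovo--de Franchis theorem, the multiplication map
$$\big(H^0(\OO_S(Z))/\C\big)\times U\to W/V$$
sends no pair of nonzero elements to zero. If $h^0(Z)\ge2$, Hopf's lemma on bilinear maps gives $e\ge(h^0(Z)-1)+4-1$, and so $c=2$. Thus $c\ge3$ implies $h^0(Z)=1$ and $e\le2$.
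\end{proof}

\begin{lem}\label{ctwo}
If $c=2$, then $\varphi_K=\psi\circ\gamma$ for a rational map $\psi\colon\Si\dashrightarrow\pp^8$. Moreover $m=2$, the surface $\Si$ is rational and $\deg\gamma\ge3$.
\end{lem}
\begin{proof}
For general $y$ the set $\varphi_K(\Gamma_y)$ spans a line $\Lambda$. The projection to $\pp^4$ is injective on $\Lambda$, because $\gamma(\Gamma_y)$ has $m\ge2$ points. So $\varphi_K$ is constant on the general fibre of $\gamma$, and $\psi$ exists.

Assume $m\ge3$. Then $\Lambda$ has three points on the Grassmannian of planes in $V^\vee$, so it is contained in it. Thus the planes $T_x$, $x\in\Gamma_y$, have a line in common, and this line projects onto $\bigcap L_x=\C y$. In other words, $w_x(y)$ does not depend on $x\in\Gamma_y$. We obtain a rational function $g$ on $U^\vee$, homogeneous of degree $1$, such that $g|_{L_x}=w_x$ for general $y$ and all $x\in\Gamma_y$.

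By homogeneity the Hessian of $g$ at $y$ has $y$ in its kernel, so it induces a quadratic form on the plane $y^\perp/\C y$. This form vanishes on the $m\ge3$ lines $L_x/\C y$, hence identically. Consequently $g$ has zero Hessian, and so is linear, on a general Lagrangian plane $L$. Write $g=P_1/P_2$ in lowest terms. The symplectic group is transitive on $\pp^3$, so the line $\pp(L)$ misses the locus $P_1=P_2=0$. As $g|_L$ has no pole, $P_2$ is constant. So $g\in U$, and the nonzero form $w-g$ vanishes identically on $S$, which is absurd.

Hence $\Si$ is an intersection of two quadrics. It is not a cone, because a cone in $Q$ lies in a hyperplane. If $\Si$ is smooth, it is a del Pezzo surface. Otherwise, projection from a singular point maps it birationally onto a quadric. In both cases $\Si$ is rational, so $\deg\gamma\ne1$.

If $\deg\gamma=2$, we argue as in \cite{mp}. The covering involution has an eigenspace of dimension $\ge2$ in $V$. The product of two independent forms in it is a nonzero invariant $2$-form, contradicting the rationality of $\Si$.
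\end{proof}

Assume that $c=2$. Let $\Si_0$ be the minimal resolution of the normalization of $\Si$, and let $\Si'\to\Si_0$ be a sequence of blow-ups after which $\psi$ is a morphism. Denote by $H$ and $M$ the pull-backs to $\Si'$ of the hyperplane classes of $\pp^8$ and $\pp^4$.

\begin{lem}\label{quartic}
If $c=2$, then $(H-M)^2\le0$.
\end{lem}
\begin{proof}
We have $M^2=4$, and $a:=HM\ge4$ since $H-M$ is effective. Sections of $H$ pull back to sections of $K_S$, so $h^0(H)\le 9$. Also $3H^2\le K_S^2\le40$, so $H^2\le13$. Suppose that $(H-M)^2\ge1$. Together with the index theorem this gives
$$2a-3\le H^2\le a^2/4,$$
and therefore $a\in\{6,7,8\}$.

Let $H_0$ be the image of $H$ on $\Si_0$, which is nef, and let $\mu_i$ be the multiplicities of the base points that are blown up. Since $\omega_\Si=\OO_\Si(-1)$, the class $-K_{\Si_0}$ is the sum of the pull-back of $\OO_\Si(1)$ and an effective divisor. So $-K_{\Si_0}H_0\ge a$. Furthermore
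$$\textstyle\sum\mu_i\le\sum\mu_i^2=H_0^2-H^2\le a^2/4-H^2.$$
Hence $-K_{\Si'}H\ge a-a^2/4+H^2$. Riemann--Roch on the rational surface $\Si'$ now gives
$$16\ge 2h^0(H)-2\ge H^2-K_{\Si'}H\ge5a-6-a^2/4 .$$
This excludes $a=7$ and $a=8$.

If $a=6$, then $H^2=9$, $-K_{\Si'}H\ge6$, and $2H$ is numerically equivalent to $3M$. So $K_{\Si'}H$ is divisible by $3$, and it is odd by adjunction. Hence $H^2-K_{\Si'}H\ge18$, again a contradiction.
\end{proof}

\begin{prop}\label{gauss}
Either $e\le2$, or $\kappa=5$ and $\cC'=0$.
\end{prop}
\begin{proof}
By Lemma \ref{ebound} we may assume $c=2$. Let $\pi\colon\tilde S\to S$ be a sequence of blow-ups such that $\tilde S\to\Si'$ is a morphism. The subsheaves $\tilde\cE\subset\tilde\cV$ of $\pi^*\Om$ generated by $U$ and by $V$ are pull-backs of tautological bundles. Their determinants are the pull-backs of $M$ and $H$. The analogue of \eqref{selfdual} gives $\ch_2(\tilde\cE)=0$. The quotient $\tilde\cV/\tilde\cE$ is generated by $w$, so it is the structure sheaf of a divisor. By Lemma \ref{quartic},
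$$2\ch_2(\tilde\cV)=-(\deg\gamma)(H-M)^2\ge0 .$$

We compare $\tilde\cV$ with $\cV:=\cF^{\vee\vee}\subset\Om$, one blow-up at a time. Let $\beta$ be the first blow-up and $\Theta$ its exceptional curve. Let $\cV_1\subset\beta^*\cV$ be the reflexive hull of the subsheaf generated by $V$. The sheaf $\cR:=\beta^*\cV/\cV_1$ is supported on $\Theta$, say $c_1(\cR)=\mu\Theta$. The powers of the ideal of $\Theta$ filter it by quotients of $\OO_\Theta(j)^{\oplus2}$ with $j\ge0$. So $\chi(\cR)\ge\mu$, and \eqref{RR} gives $2\ch_2(\cR)\ge\mu$. Iterating, we get $\ch_2(\cV)\ge\ch_2(\tilde\cV)\ge 0$, and the first inequality is strict unless $\tilde\cV=\pi^*\cV$.

The sheaf $\Om/\cV$ is a quotient of $\cC'$, so $h^1(\Om/\cV)\le t$ by Proposition \ref{ineq}. Its first Chern class is an effective divisor $Z_0$. By \eqref{RR} and \eqref{index},
$$0\ge3(\kappa-5)\ge t+K_SZ_0+2\ch_2(\cV).$$
Hence $\kappa=5$ and $t=K_SZ_0=\ch_2(\cV)=0$. Then $K_S$ is ample, so $Z_0=0$ and $\cV=\Om$. Moreover $\pi^*\Om=\tilde\cV$ is generated by $V$. So $V$ generates $\Om$, and $\cC'=0$.
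\end{proof}

\section{Proofs of Theorem \ref{main} and Theorem \ref{kernel}}

\begin{proof}[Proof of Theorem \ref{main}]
Since $S$ has no irrational pencil of genus $>1$, its elliptic pencils correspond bijectively to the abelian subvarieties of $A$ of codimension one. An exceptional variety has infinitely many of these, so the last assertion follows from the first.

Assume that $A$ is not exceptional and $p_g(S)\le9$. Then $\rho$ is not injective, Proposition \ref{split} applies, and $p_g(S)=9$. We use the notation of the previous sections. Replacing $E$ by an isogenous curve, we may assume that the induced map $f\colon S\to E$ has connected fibres. The class of $w\wedge\bar w$ is a nonzero multiple of the class of a fibre $F$.

\smallskip
\noindent{\em Step 1: $\kappa=5$.}

Otherwise $e\le2$ by Proposition \ref{gauss}, and $n\ge3$. Proposition \ref{ineq} gives $D^2\ge3$ and $0\le K_SD\le12-n\le9$. In particular $n\le12$, so $K_S^2\ge40-n\ge28$ by \eqref{index}. Then $K_S^2D^2\ge84>(K_SD)^2$, contradicting the index theorem.

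\smallskip
By Lemma \ref{kappa}, we now have $\kappa_U=4$, and $w\wedge\bar w\in H^1(\Om)$ is the class of some $Y\in U\otimes\bar U$. This class comes from $H^1(\cE)$, so it maps to zero in $H^1(\cC)$. In terms of \eqref{CC}, this says
\begin{equation}\label{dies}
\bar w|_D\in\ker\big(H^1(\OO_D)\to H^1(\cC)\big).
\end{equation}
For $v\in V$, let $v_D\in H^0(\omega_D)$ be the section given locally by the class of $v\wedge ds/s$ in $\omega_S(D)/\omega_S$, where $s$ is an equation of $D$. Up to a nonzero constant, the Serre pairing of $v_D$ with $\bar w|_D$ is $D\cdot(v\wedge\bar w)$.

\smallskip
\noindent{\em Step 2: $h^0(\cC')=0$.}

Otherwise $e\le2$ by Proposition \ref{gauss}, and Proposition \ref{ineq} gives $D^2\ge2$ and $0\le K_SD\le10-t$. Since $(10-t)^2<3(40-t)=3K_S^2$, the index theorem forces $D^2=2$. By Proposition \ref{ineq}, (ii), we get $t=\ell=K_S(Z-D)=0$ and $h^0(\cC')=1$. As $K_S$ is ample, $Z=D$. So $\cC'$ has finite length, and it is the structure sheaf of a point $p\in D$.

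We claim that $(w-u)_D\in\fm_p\omega_D$ for some $u\in U$. If $D$ is singular at $p$, then $ds$ vanishes at $p$ and any $u$ will do. If $D$ is smooth at $p$, then near $p$ the sheaf $\cC$ is invertible on $D$ and $w\in\fm_p\cC$. Since $\ell=0$, the bundle $\cE$ is generated by $U$. Hence $w-u\in\fm_p\Om$ for some $u\in U$, which proves the claim.

Because $\fm_p\cC\subset\OO_D$, the map $\OO_D\to\omega_D$ given by $(w-u)_D$ extends to $\cC$. Then \eqref{dies} gives $D\cdot((w-u)\wedge\bar w)=0$, and \eqref{orth} gives $DF=0$. This is impossible, since $D^2>0$.

\smallskip
\noindent{\em Step 3: $Z=0$ and $\ell=0$.}

By Step 2 and \eqref{dies} we have $\bar w|_D=0$. So $DF=0$ and $D^2\le0$. Proposition \ref{ineq}, (ii) yields $D^2=t=\ell=K_S(Z-D)=0$. As before $Z=D$, and now $\cC'=0$.

Suppose that $Z\ne0$. By Zariski's lemma $Z$ is a sum of rational multiples of fibres of $f$. The form $w$ generates the quotient $\cC$ of $\Om$, so it has no zero on $Z$. Hence these fibres are smooth, and $Z$ is the pull-back of an effective divisor of degree $k\ge1$ on $E$. Thus $h^0(Z)=k$, and $e\le k+2$ by Lemma \ref{ebound}. Proposition \ref{ineq}, (iii) gives $k\,K_SF\le2k+10$. So $F$ has genus at most $7$.

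By Fujita's theorem \cite{fujita}, $f_*\omega_S=\OO_E^{\oplus4}\oplus\cA$ with $\cA$ nef. The bundle $\cA$ has rank at most $3$ and degree $\chi(\omega_S)=5$. Since $h^0(K_S-Z)\ge5$, there is a point $P\in E$ with $h^0(\cA(-P))\ge5$.

Let $\cA'$ be an indecomposable summand of $\cA$, of rank $r$ and degree $d\ge0$. By \cite{atiyah}, $h^0(\cA'(-P))$ equals $d-r$ if $d>r$, is at most $1$ if $d=r$, and vanishes if $d<r$. So it is at most $d$, with equality only if $d=0$ or $d=r=1$. Therefore $\cA$ has five summands of rank one, a contradiction.

\smallskip
\noindent{\em Step 4: conclusion.}

The sequence \eqref{selfdual} is now
$$0\to T_S\to U\otimes\OO_S\to\Om\to0,$$
where the first map is contraction with $\sigma$. Let $X\in N_U\subset U\otimes H^1(\OO_S)$. It maps to zero in $H^1(\Om)$, so it comes from a class $\xi\in H^1(T_S)$. Contraction with $\xi$ is a derivation of bidegree $(-1,1)$ of the algebra $\bigoplus H^j(\Omega^i_S)$. By construction its restriction to $U$ is $\pm\xi_X$.

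For $\phi\in\bigwedge^2U$, apply this derivation to $\phi\wedge w\wedge\bar w\in H^1(\Omega^3_S)=0$. We obtain
$$\xi_X(\phi)\cdot Y=\pm\int_S\phi\wedge\xi(w)\wedge\bar w .$$
The right hand side vanishes by \eqref{orth}, because $\xi(w)\in\bar U\oplus\C\bar w$. Also $Y^2=(w\wedge\bar w)^2=0$. Lemma \ref{kappa}, (ii) then gives $Y\in N_U$. So $w\wedge\bar w=0$ in $H^{1,1}(S)$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel}]
Statement (ii) is contained in Proposition \ref{split}. That proposition also shows that $A$ has an elliptic quotient when it is not exceptional, and an exceptional variety has one by definition. The Stein factorization of the induced map from $S$ is an elliptic pencil.
\end{proof}

\end{document}
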